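\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Koszul cycles and the minimum depth of squarefree powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph without isolated vertices. Erey, Herzog, Hibi and Saeedi Madani proved that all nonzero squarefree powers of the edge ideal $I(G)$ have minimum depth if and only if $I(G)$ does, and that this happens exactly when the complementary graph of $G$ is disconnected. We give a short proof of this theorem by writing down a single Koszul cycle. It needs neither facet covers nor simplicial homology, and it treats complete bipartite graphs like all other graphs.
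\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$, and let $G$ be a finite simple graph on $[n]=\{1,\ldots,n\}$. For $T\subseteq[n]$ put $x_T=\prod_{i\in T}x_i$. A \emph{$k$-matching} of $G$ is a set $M$ of $k$ pairwise disjoint edges. We write $V(M)$ for the set of vertices it covers, and $\nu(G)$ for the largest size of a matching. For $1\leq k\leq\nu(G)$, the $k$th \emph{squarefree power} of the edge ideal $I(G)$ is
\[
I(G)^{[k]}=(x_{V(M)} : M \text{ is a $k$-matching of } G).
\]

Erey, Herzog, Hibi and Saeedi Madani \cite{EHHS} introduced the \emph{normalized depth function}
\[
g_{I(G)}(k)=\depth(S/I(G)^{[k]})-(2k-1)
\]
and showed that it is nonnegative. When $g_{I(G)}(k)=0$, the ideal $I(G)^{[k]}$ is said to have \emph{minimum depth}. Our subject is their characterization \cite[Corollary~2.6]{EHHS} of the graphs for which this holds for every $k$. As usual, $G^c$ denotes the complementary graph.

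\begin{theorem}
For a graph $G$ without isolated vertices, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $G^c$ is disconnected;
\item[(ii)] $g_{I(G)}(1)=0$;
\item[(iii)] $g_{I(G)}(k)=0$ for $k=1,\ldots,\nu(G)$.
\end{enumerate}
\end{theorem}

In \cite{EHHS}, the equivalence of (i) and (ii) comes from Hochster's formula. To reach (iii), a special matching is chosen by a case analysis and is used to build a well-ordered facet cover, to which a non-vanishing theorem of Erey and Faridi \cite{EF} is applied. Complete bipartite graphs are excluded from this construction and are handled by depth formulas for squarefree Veronese ideals and for products of ideals. We know of no other proof of the full statement. Recent work of Wani and Shah \cite{WS} on graph joins obtains (iii) for particular families, such as wheels.

Our proof goes as follows. If $G^c$ is disconnected, then $[n]$ splits into two nonempty sets $A$ and $B$ which are completely joined in $G$. Choose a $(k-1)$-matching $M$ which covers neither all of $A$ nor all of $B$. In the Koszul complex, the element
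\[
x_{V(M)}\;\partial(e_{A\setminus V(M)})\wedge\partial(e_{B\setminus V(M)})
\]
is a nonzero cycle with coefficients in $I(G)^{[k]}$. Its degree is too small for it to be a boundary over this ideal, and so the depth is minimum. The only results we quote for the theorem are the two textbook facts (A) and (B) of Section~\ref{sec:criterion}.

The tools have clear precedents. Koszul cycles were used by Popescu \cite{P} to detect minimum depth for squarefree monomial ideals, and by Herzog, Hibi and Qureshi \cite{HHQ} to bound the depth of ordinary powers of edge ideals of whisker graphs. Ghosh and Selvaraja \cite{GS} use an exterior algebra construction for squarefree powers of whisker graphs. The case $d=2$ of Lemma~\ref{partition} is the known link between spanning complete bipartite subgraphs and the linear strand; see Kimura \cite[Proposition~5.1]{K} and Roth and Van Tuyl \cite{RV}. The switch of edges in Lemma~\ref{matching} also occurs in Ficarra, Herzog and Hibi \cite[Lemma~3.8]{FHH}. What is offered here is the resulting proof.

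Sections~\ref{sec:criterion} and~\ref{sec:main} contain the whole proof of the theorem. Section~\ref{sec:further}, which is not needed for it, derives from the same lemmas the other minimum depth results stated in the introduction of \cite{EHHS}.

\section{A Koszul criterion for minimum depth}\label{sec:criterion}

In this section we express minimum depth by the existence of a cycle, and draw one necessary and one sufficient condition from this. Throughout the section, $I\subset S$ is a nonzero squarefree monomial ideal generated in a single degree $d\geq1$.

Let $\KK$ be the Koszul complex of $x_1,\ldots,x_n$. It is the exterior algebra over $S$ on $e_1,\ldots,e_n$, where $e_i$ has the same multidegree as $x_i$. For $F\subseteq[n]$, let $e_F$ be the product of the $e_i$ with $i\in F$, in increasing order. The differential is $S$-linear, obeys the graded Leibniz rule, and is given by
\[
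\partial(e_F)=\sum_{i\in F}\pm\, x_i\,e_{F\setminus\{i\}}.
\]
The subcomplex $I\KK=I\otimes_S\KK$ has homology $H_i(I\KK)\cong\Tor_i^S(I,K)$. We use the following two facts.
\begin{enumerate}
\item[(A)] $\depth(S/I)=n-1-\max\{i: H_i(I\KK)\neq0\}$. This is the Auslander--Buchsbaum formula \cite[Theorem~1.3.3]{BH}.
\item[(B)] $H_i(I\KK)$ vanishes outside squarefree multidegrees. Indeed, the shifts in the Taylor resolution of $I$ are least common multiples of generators \cite[Section~7.1]{HH}.
\end{enumerate}

By a \emph{top cycle} of $I$ we mean a nonzero element
\[
z=\sum_{|T|=d,\ x_T\in I}c_T\,x_T\,e_{[n]\setminus T}\qquad(c_T\in K)
\]
with $\partial(z)=0$. Its \emph{support} is the family of sets $T$ with $c_T\neq0$. The next statement is a Koszul form of the degree count behind \cite[Propositions~1.1 and~2.1]{EHHS}.

\begin{Proposition}\label{criterion}
One has $\depth(S/I)\geq d-1$, with equality if and only if $I$ has a top cycle.
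\end{Proposition}

\begin{proof}
In the squarefree multidegree given by $W\subseteq[n]$, the module $(I\KK)_i$ has a $K$-basis consisting of the elements $x_Te_{W\setminus T}$ with $T\subseteq W$, $x_T\in I$ and $|W|-|T|=i$. Here $|W|\leq n$ and $|T|\geq d$. So there is no such element if $i>n-d$, while $i=n-d$ forces $W=[n]$ and $|T|=d$. By (B), it follows that $H_i(I\KK)=0$ for $i>n-d$, and that the nonzero elements of $H_{n-d}(I\KK)$ are exactly the top cycles. Now apply (A).
\end{proof}

The support of a top cycle has an exchange property.

\begin{Lemma}\label{exchange}
Let $\FF$ be the support of a top cycle $z$, let $T\in\FF$, and let $v\in[n]\setminus T$. Then $(T\setminus\{t\})\cup\{v\}\in\FF$ for some $t\in T$.
\end{Lemma}

\begin{proof}
Put $U=T\cup\{v\}$. For $T'\in\FF$, the term $x_Ue_{[n]\setminus U}$ occurs in $\partial(x_{T'}e_{[n]\setminus T'})$ exactly when $T'\subset U$. Since it cancels in $\partial(z)$, the set $T$ is not the only member of $\FF$ contained in $U$.
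\end{proof}

Conversely, top cycles can be obtained as products. A \emph{transversal} of a partition is a set containing exactly one element of each part.

\begin{Lemma}\label{partition}
Let $V_1,\ldots,V_d$ be a partition of $[n]$ into nonempty sets such that $x_T\in I$ for every transversal $T$. Then $\depth(S/I)=d-1$.
\end{Lemma}

\begin{proof}
Consider
\[
z=\partial(e_{V_1})\wedge\cdots\wedge\partial(e_{V_d})=\sum_{T\text{ transversal}}\pm\,x_T\,e_{[n]\setminus T}.
\]
The product shows that $\partial(z)=0$, because every factor is a cycle. The sum shows that $z$ is nonzero and has the required form. Hence $z$ is a top cycle, and Proposition~\ref{criterion} applies.
\end{proof}

\section{Minimum depth for graphs with disconnected complement}\label{sec:main}

In this section we prove the theorem. Note that $G^c$ is disconnected if and only if there is a partition of $[n]$ into nonempty sets $A$ and $B$ such that every vertex of $A$ is adjacent in $G$ to every vertex of $B$. We then say that $G$ is the \emph{join} of $A$ and $B$.

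\begin{Lemma}\label{matching}
Let $G$ be the join of $A$ and $B$, and let $1\leq k\leq\nu(G)$. Then $G$ has a $(k-1)$-matching $M$ with $A\not\subseteq V(M)$ and $B\not\subseteq V(M)$.
\end{Lemma}

\begin{proof}
It is enough to find a $k$-matching with an edge from $A$ to $B$, and to delete that edge. Take any $k$-matching $N$, and suppose that it has no such edge. By symmetry, we may assume that $N$ has an edge $\{a,a'\}\subseteq A$. Pick $b\in B$. If $b\notin V(N)$, replace $\{a,a'\}$ by $\{a,b\}$. Otherwise $N$ has an edge $\{b,b'\}\subseteq B$, and we replace these two edges by $\{a,b\}$ and $\{a',b'\}$.
\end{proof}

\begin{Theorem}\label{main}
For a graph $G$ without isolated vertices, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $G^c$ is disconnected;
\item[(ii)] $g_{I(G)}(1)=0$;
\item[(iii)] $g_{I(G)}(k)=0$ for $k=1,\ldots,\nu(G)$.
\end{enumerate}
\end{Theorem}

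\begin{proof}
(i)$\Rightarrow$(iii): Let $G$ be the join of $A$ and $B$, and take $M$ as in Lemma~\ref{matching}. Partition $[n]$ into the $2k-2$ singletons of $V(M)$ and the two nonempty sets $A\setminus V(M)$ and $B\setminus V(M)$. Every transversal has the form $V(M)\cup\{a,b\}$ with $a\in A$ and $b\in B$, so it is the vertex set of the $k$-matching $M\cup\{\{a,b\}\}$. Lemma~\ref{partition} with $d=2k$ gives $g_{I(G)}(k)=0$.

(iii)$\Rightarrow$(ii): This is the case $k=1$.

(ii)$\Rightarrow$(i): By Proposition~\ref{criterion}, $I(G)$ has a top cycle. Its support $\FF$ is a nonempty set of edges of $G$. Fix a vertex $b$ of one of these edges, and put
\[
A=\{v:\{b,v\}\in\FF\},\qquad B=[n]\setminus A.
\]
Then $A\neq\emptyset$, $b\in B$, and $b$ is adjacent to all of $A$. For $v\in A$ and $w\in B\setminus\{b\}$, Lemma~\ref{exchange} applied to $\{b,v\}$ and $w$ shows that $\{b,w\}$ or $\{v,w\}$ belongs to $\FF$. The first does not, since $w\notin A$. Hence $\{v,w\}$ is an edge, and $G$ is the join of $A$ and $B$.
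\end{proof}

The facet cover in \cite[Theorem~2.5]{EHHS} consists of the transversals of a partition in which all parts but one are singletons. Allowing two larger parts is what removes the exceptional case and simplifies the choice of the matching.

\section{Further squarefree powers of minimum depth}\label{sec:further}

In this section we apply Section~\ref{sec:criterion} to the remaining results on edge ideals announced in the introduction of \cite{EHHS}. A set of vertices is \emph{dominating} if every vertex outside it has a neighbour in it.

Part (a) below is \cite[Theorem~2.7]{EHHS}. Part (b) is \cite[Corollary~3.4]{EHHS} without the assumption of linear quotients made there.

\begin{Corollary}
Let $1\leq k\leq\nu(G)$.
\begin{enumerate}
\item[(a)] If $G$ has a dominating clique $U$ with $|U|=2k-1$, then $g_{I(G)}(k)=0$.
\item[(b)] If $g_{I(G)}(k)=0$, then $V(M)$ is dominating for some $k$-matching $M$.
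\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Partition $[n]$ into the singletons of $U$ and the set $[n]\setminus U$, which is nonempty because $n\geq 2k$. Given $v\notin U$, match $v$ with a neighbour in $U$ and pair off the rest of $U$. Thus Lemma~\ref{partition} applies.

(b) Let $T=V(M)$ belong to the support of a top cycle of $I(G)^{[k]}$. By Lemma~\ref{exchange}, each $v\notin T$ is covered by a matching whose other vertices lie in $T$.
\end{proof}

The next result is \cite[Corollary~3.5]{EHHS}. For it we quote a theorem of Edmonds and Fulkerson \cite{EdF}: the sets of vertices contained in $V(M)$ for some matching $M$ are the independent sets of a matroid on $[n]$.

\begin{Corollary}
If $G$ has no isolated vertices, then $g_{I(G)}(\nu(G))=0$.
\end{Corollary}

\begin{proof}
The above matroid has rank $d=2\nu(G)$ and has no loops. Choose a chain of flats $\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_d=[n]$, and put $V_i=F_i\setminus F_{i-1}$. A transversal is independent, since its element in $V_i$ lies outside the flat $F_{i-1}$, which contains the earlier elements. Having $d$ elements, it is the vertex set of a maximum matching. Now use Lemma~\ref{partition}.
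\end{proof}

Finally, let $G$ be obtained from the complete graph on $[s]$, where $s\geq2$, by attaching a nonempty set $W_i$ of leaves to each $i\in[s]$. Every edge meets $[s]$, and one whisker at each $i$ gives an $s$-matching, so $\nu(G)=s$. We recover \cite[Theorem~3.6(c)]{EHHS}.

\begin{Corollary}
For this graph $G$ and $1\leq k\leq s$, one has $g_{I(G)}(k)=0$ if and only if $2k>s$.
\end{Corollary}

\begin{proof}
Suppose that $2k>s$, and put $r=2k-s$, so that $1\leq r\leq s$. Partition the vertices into the singletons of $[s]$ and the $r$ sets $W_1,\ldots,W_{r-1}$ and $W_r\cup\cdots\cup W_s$. A transversal consists of $[s]$ and $r$ leaves with distinct neighbours. Match these leaves with their neighbours, and pair off the other $s-r=2(s-k)$ vertices of $[s]$. By Lemma~\ref{partition}, $g_{I(G)}(k)=0$.

Suppose that $2k\leq s$ and that $I(G)^{[k]}$ has a top cycle with support $\FF$. Let $T\in\FF$. If some $i\in[s]$ were missing from $T$, then a leaf $w\in W_i$ would be missing as well, and Lemma~\ref{exchange} would give a matching which covers $w$ but not $i$. This is impossible, so $[s]\subseteq T$. As $|T|=2k\leq s$, we get $\FF=\{[s]\}$, which contradicts Lemma~\ref{exchange} for any leaf $v$. Hence $g_{I(G)}(k)>0$ by Proposition~\ref{criterion}.
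\end{proof}

\end{document}
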